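\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\diam}{diam}

\title{Estimation of surface integrals for arbitrary sets:\\ consistency, exact rate and bias of the sewing estimator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
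Jim\'enez and Yukich [\textit{Ann.\ Statist.} \textbf{39} (2011) 232--260] estimate integrals over the boundary of an unknown body from the Delaunay triangulation of random points, each labelled as inside or outside. We determine when this sewing estimator is strongly consistent and how fast it converges. For every Borel set in dimension $d\ge2$, the estimated boundary measure converges almost surely to the perimeter, whether finite or infinite. For every set of finite perimeter, the estimated surface integrals are strongly consistent and obey a law of the iterated logarithm with exact constant. The sampling density may be nonuniform and unknown. For uniform samples we bound the bias, whose rate had been left open, by a geometric quantity defined for all sets of finite perimeter, and we show that the bound is sharp. For smooth bodies, this gives the exact almost sure rate about the true value if $d\le5$, a range which cannot be extended.
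\end{abstract}

\noindent\textit{AMS subject classifications.} Primary 62G05; secondary 60D05, 60F15.

\noindent\textit{Key words.} Surface estimation, Delaunay triangulation, finite perimeter, law of the iterated logarithm, bias.

\section{Introduction}

A basic problem of set estimation is to recover the boundary measure of a body $G\subset\R^d$, or the integral of a function over its boundary, from random points for which membership in $G$ is observed. Cuevas, Fraiman and Rodr\'iguez-Casal \cite{CFR} approach it through the Minkowski content. Garc\'ia Trillos, Slep\v cev and von Brecht \cite{GSB} use graph cuts, which are strongly consistent for sets of finite perimeter. Both methods need a smoothing parameter.

The sewing estimator of Jim\'enez and Yukich \cite{JY} needs none. It integrates over a polyhedral surface extracted from the Delaunay triangulation of the sample and divides by a constant $\alpha_d$. Their main result, Theorem 3.1 of \cite{JY}, asserts strong consistency for uniform samples when $G$ is compact and its topological boundary is rectifiable, has finite Hausdorff measure and satisfies a nondegeneracy condition. They also give variance asymptotics for Poisson samples. They leave open the variance for a fixed sample size and the rate of the bias.

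Later work developed a general theory of statistics of surface order. Yukich \cite{Y} proves weak laws and variance asymptotics for $C^2$ boundaries. Th\"ale and Yukich \cite{TY} extend these to a class of sets having inner and outer tangent balls at almost every boundary point. Lachi\`eze-Rey, Schulte and Yukich \cite{LSY} give rates of normal approximation, assuming finite upper Minkowski content and a lower bound on the variance. For sets of finite perimeter, first order asymptotics are known for the covariogram \cite{Ga}, for dilation volumes \cite{KR} and for the mean error of Voronoi approximation \cite{RSZ}. Laws of the iterated logarithm for geometric statistics appear in \cite{BESY,K} for functionals of volume order, and in \cite{ST} for the sparse regime. They do not cover surface estimators.

This paper makes three contributions.
\begin{enumerate}
\item We remove all assumptions on $G$ from the strong law. The estimated boundary measure of any Borel set tends almost surely to its perimeter. So finite perimeter is necessary and sufficient for a finite limit. Surface integrals converge to integrals over the \emph{reduced} boundary, which also corrects the limit stated in \cite{JY}.
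\item We find the exact almost sure size of the fluctuations for every set of finite perimeter. Variance asymptotics and asymptotic normality for a fixed sample size are obtained along the way.
\item We bound the bias for every set of finite perimeter, and show that the bound is sharp.
\end{enumerate}

Section \ref{sec2} defines the statistics, and Section \ref{sec3} states the results. Section \ref{sec4} gives examples and a comparison with the simulations of \cite{JY}. Section \ref{sec5} contains conclusions. The proofs are in Section \ref{sec6}. They replace normal coordinates near the boundary, which are not available for general sets, by a blow-up argument and an exact boundary formula for the mean.

\section{The method: Sewing boundaries of Borel sets}\label{sec2}

Let $d\ge2$, let $Q\subset\R^d$ be bounded, open and convex, and let $G\subset Q$ be a Borel set with indicator $\chi$. Let $X_1,X_2,\dots$ be i.i.d.\ with a density $\rho$ on $Q$ which is continuous and bounded away from $0$ and $\infty$. Put $\X_n:=\{X_1,\dots,X_n\}$. We observe the \emph{labels} $\chi(X_i)$ and the values $h(X_i)$ of a bounded Borel function $h$. We write $|\cdot|$ for Lebesgue measure, $\calH^{d-1}$ for Hausdorff measure, $B_r(x)$ for an open ball and $\kappa_j$ for the volume of the unit ball of $\R^j$.

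Let $\X\subset Q$ be finite and in general position. A $d$-simplex with vertices in $\X$ is \emph{retained} if its open circumball contains no point of $\X$ and lies in $Q$. A face, meaning a $(d-1)$-simplex, is \emph{pure} if all its vertices have the same label. For a pure face $f$, let $m(f)\in\{0,1,2\}$ count the retained simplices which have $f$ as a face and whose remaining vertex has the other label. Fix $\theta\in\{1,2\}$, and put $w(f):=0,1,\theta$ according as $m(f)=0,1,2$. Define
\[
I(h,\X):=\sum_{f\text{ pure}}w(f)\,\calH^{d-1}(f)\,\frac1d\sum_{x\text{ vertex of }f}h(x),\qquad I_n(h):=I(h,\X_n).
\]
The inner, outer and symmetric sewing statistics are
\[
I_n^-(h):=I_n(h\chi),\qquad I_n^+(h):=I_n(h(1-\chi)),\qquad S_n(h):=\tfrac12I_n(h).
\]
The choice $\theta=1$ is that of \cite{JY}. The choice $\theta=2$ counts faces with multiplicity.

In \cite{JY} it is assumed that $\overline G\subset Q$, and circumballs are not required to lie in $Q$. Under that assumption the requirement is immaterial. Indeed, let $3r_0$ be the distance from $G$ to $\R^d\setminus Q$. An empty circumball which passes through a point of $G$ and leaves $Q$ contains an empty ball of radius $r_0$ lying in $Q$. This has probability $O(e^{-cn})$, and both statistics are bounded by a power of $n$. \emph{Hence, when $\overline G\subset Q$, our results for $\theta=1$ apply to the statistics exactly as defined in \cite{JY}.} Discarding the other simplices lets us also treat sets which reach the edge of the window.

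Let $\calP$ be a Poisson process of intensity $1$ on $\R^d$. Apply the construction above to $\calP\cup\{0\}$, with $\R^d$ in place of $Q$ and $\R^{d-1}\times(-\infty,t]$ in place of $G$. Let $\xi(t)$ be the sum of $d^{-1}w(f)\calH^{d-1}(f)$ over the pure faces with vertex $0$. As in \cite{JY}, put
\[
\alpha_d:=\int_0^\infty\EE[\xi(t)]\,dt.
\]
This constant depends only on $d$ and $\theta$. It is positive, and Lemma \ref{moments} shows that it is finite. For $d=\theta=2$ it is the length per unit distance of the upper path of Chenavier and Devillers \cite{CD}, which they show to be $35/(3\pi^2)\approx1.1821$.

We recall some facts from geometric measure theory. The \emph{perimeter} of $G$ in $Q$ is
\[
\Per(G):=\sup\Bigl\{\int_G\operatorname{div}\varphi\,dx:\ \varphi\in C_c^1(Q;\R^d),\ |\varphi|\le1\Bigr\}\in[0,\infty].
\]
It is lower semicontinuous under $L^1$ convergence, and is finite if $\calH^{d-1}(\partial G)<\infty$ \cite[Proposition 3.62]{AFP}. Suppose that it is finite. De Giorgi's theorem \cite[Theorem 3.59]{AFP} provides the \emph{reduced boundary} $\partial^*G\subset Q\cap\partial G$ and an outer unit normal $\nu$ on it. The distributional gradient of $\chi$ in $Q$ is $-\nu\mu$, where $\mu$ is the restriction of $\calH^{d-1}$ to $\partial^*G$, and $\mu(Q)=\Per(G)$. Put $H_\nu:=\{z:z\cdot\nu<0\}$. For $y\in\partial^*G$, as $\eps\to0$,
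\begin{equation}\label{blow}
\chi(y+\eps\,\cdot)\to\one_{H_{\nu(y)}}\ \text{ in }L^1_{\rm loc},\qquad
\eps^{1-d}\mu(y+\eps\,\cdot)\to\calH^{d-1}|_{\nu(y)^\perp}\ \text{ vaguely}.
\end{equation}
In particular, $\sup_{r>0}r^{1-d}\mu(B_r(y))<\infty$.

We say that $h$ has \emph{inner trace} $h^-$ if, for $\mu$-a.e.\ $y$,
\[
\lim_{r\to0}r^{-d}\int_{B_r(y)\cap G}|h(x)-h^-(y)|\,dx=0.
\]
The \emph{outer trace} $h^+$ is defined with $Q\setminus G$ in place of $G$. The inner (outer) continuous functions of \cite{JY} have inner (outer) trace $h$. Functions of bounded variation have both traces \cite[Theorem 3.77]{AFP}.

\section{Asymptotics}\label{sec3}

Our first result needs no regularity of $G$.

\begin{theorem}\label{strong}
Let $G\subset Q$ be a Borel set.
\begin{enumerate}
\item[\rm(i)] If $\Per(G)<\infty$ and $h$ has an inner trace, then
\[
\lim_{n\to\infty}I_n^-(h)=\alpha_d\int_{\partial^*G}h^-\,d\calH^{d-1}\qquad\text{a.s. and in }L^2.
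\]
The same holds for $I_n^+(h)$ and the outer trace.
\item[\rm(ii)] If $\Per(G)=\infty$, then $I_n^-(1)\to\infty$ and $I_n^+(1)\to\infty$ a.s.
\end{enumerate}
Thus $\alpha_d^{-1}I_n^\pm(1)\to\Per(G)$ a.s.\ for every Borel set $G$.
\end{theorem}

Neither the estimator nor its limit involves $\rho$. The next theorem gives the exact size of the fluctuations. Put
\[
a_t:=t^{-(d-1)/d},\qquad \ell_t:=\sqrt{2a_t\log\log t}.
\]

\begin{theorem}\label{lil}
There are constants $V_d>|W_d|$, depending only on $d$ and $\theta$, with the following property. Let $\Per(G)<\infty$, let $h$ have both traces, and define $\sigma\ge0$ by
\[
\sigma^2:=\int\bigl[V_d(h^-)^2+2W_dh^-h^++V_d(h^+)^2\bigr]\rho^{-(d-1)/d}\,d\mu.
\]
Then, for either choice of sign,
\begin{equation}\label{eqlil}
\limsup_{n\to\infty}\ \pm\frac{I_n(h)-\EE[I_n(h)]}{\ell_n}=\sigma\qquad\text{a.s.}
\end{equation}
Moreover, $\Var[I_n(h)]/a_n\to\sigma^2$, and $(I_n(h)-\EE[I_n(h)])/\sqrt{a_n}$ converges in distribution to $N(0,\sigma^2)$.
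\end{theorem}

The function $h\chi$ has traces $(h^-,0)$, so the theorem covers $I_n^-$, and likewise $I_n^+$ and $S_n$. The proofs give both theorems for Poisson samples as well.

\emph{For the rest of this section, assume that $|Q|=1$, $\rho\equiv1$, $\overline G\subset Q$ and $\Per(G)<\infty$.} We measure the roughness of $G$ at scale $r$ by the part of its perimeter which translations of length $r$ fail to detect:
\begin{align*}
\delta_G(r)&:=\Per(G)-\frac1{2\kappa_{d-1}r}\int_{\mathbb S^{d-1}}|G\triangle(G+ru)|\,\calH^{d-1}(du),\\
\Delta_G(\eps)&:=\int_0^\infty\delta_G(\eps r)\,r^{d-1}e^{-2r}\,dr.
\end{align*}
We have $|G\triangle(G+z)|\le\int|z\cdot\nu|\,d\mu$, so that $0\le\delta_G\le\Per(G)$, and $\delta_G(r)\to0$ as $r\to0$; see \cite{Ga}. If $\delta_G(r)=O(r^\gamma)$, then $\Delta_G(\eps)=O(\eps^\gamma)$.

\begin{theorem}\label{bias}
{\rm(i)} If $h$ is defined on $\R^d$ and has a locally Lipschitz gradient, then
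\[
\EE[S_n(h)]-\alpha_d\int h\,d\mu=O\bigl(n^{-2/d}+\Delta_G(n^{-1/d})\bigr).
\]
{\rm(ii)} If $h$ is Lipschitz, then
\[
\EE[I_n^\pm(h)]-\alpha_d\int h\,d\mu=O\bigl(n^{-1/d}+\Delta_G(n^{-1/d})^{1/2}\bigr).
\]
\end{theorem}

Neither term in (i) can be improved.

\begin{theorem}\label{sharp}
{\rm(i)} For each $0<\gamma<\min(2,d-1)$ there is a compact $G\subset Q$ with $\Delta_G(\eps)=O(\eps^\gamma)$ and
\[
\limsup_{n\to\infty}n^{\gamma/d}\bigl(\alpha_d\Per(G)-\EE[S_n(1)]\bigr)>0.
\]
{\rm(ii)} If $G$ is a ball, there is a polynomial $h$ such that $\EE[S_n(h)]-\alpha_d\int h\,d\mu\ge cn^{-2/d}$ for some $c>0$ and all large $n$.

\noindent{\rm(iii)} If $d=\theta=2$, there is an absolute constant $c>0$ such that, for every $G$,
\[
\alpha_2\Per(G)-\EE[S_n(1)]\ge c\,\delta_G(n^{-1/2})-O(1/n).
\]
\end{theorem}

Theorems \ref{lil} and \ref{bias} immediately give the exact rate about the true value.

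\begin{corollary}\label{cor}
Let $d\le5$, let $\Delta_G(\eps)=O(\eps^{(d-1)/2})$, and let $h$ be as in Theorem \ref{bias}{\rm(i)}. Then, for either choice of sign,
\[
\limsup_{n\to\infty}\ \pm\frac{S_n(h)-\alpha_d\int h\,d\mu}{\ell_n}=\Bigl(\frac{V_d+W_d}2\int h^2\,d\mu\Bigr)^{1/2}\qquad\text{a.s.}
\]
\end{corollary}

By \eqref{eqlil} and Theorem \ref{sharp}(i), the exponent $(d-1)/2$ cannot be lowered. By Theorem \ref{sharp}(ii), the statement is false for every $d\ge6$, even for balls.

\section{Examples}\label{sec4}

\paragraph{The reduced boundary cannot be replaced by $\partial G$.}
Let $D$ be a closed $(d-1)$-dimensional disc and $(y_i)$ a dense sequence in $D$. Let $B_i$ be the closed ball of radius $4^{-i-1}$ centred at height $4^{-i}$ above $y_i$, and let $Q$ be a box containing the compact set $G:=D\cup\bigcup_iB_i$. The boundary $D\cup\bigcup_i\partial B_i$ is rectifiable and has finite measure. Every ball centred on it meets both $G$ and its complement in positive volume. It has tangent planes almost everywhere, because almost every $y\in D$ satisfies $|y-y_i|>2^{-i}$ for all large $i$. So the hypotheses of Theorem 3.1 of \cite{JY} hold. Yet, by Theorem \ref{strong}, $\alpha_d^{-1}I_n^-(1)$ tends to $\calH^{d-1}(\partial G)-\calH^{d-1}(D)$. The statement in \cite{JY} therefore needs the condition $\calH^{d-1}(\partial G\setminus\partial^*G)=0$. With that condition, it is a special case of Theorem \ref{strong}(i).

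\paragraph{Smooth bodies and cusps.}
Suppose that at $\mu$-a.e.\ $y$ there are two tangent open balls of radius $r(y)$, one inside $G$ and one outside, where $r(\cdot)$ is Borel. We show in Section \ref{secbias} that
\begin{equation}\label{roll}
\Delta_G(\eps)\le C\int\min\{1,\eps^2/r(y)^2\}\,\mu(dy).
\end{equation}
For a $C^{1,1}$ body, $S_n$ thus has bias $O(n^{-2/d})$, and Corollary \ref{cor} applies for all $d\le5$.

For the cardioid simulated in \cite{JY}, one can take $r(y)$ of order $s^{3/2}$ at distance $s$ from the cusp. Then $\Delta_G(\eps)=O(\eps^{2/3})$, the bias is $O(n^{-1/3})$, and Corollary \ref{cor} applies. This agrees with Table 2 of \cite{JY}, where the bias goes from $-0.1138$ to $-0.0115$ as $n$ goes from $10^3$ to $10^6$.

\paragraph{Convex bodies.}
Let $G$ be convex with $B_{r_0}(0)\subset G$, and let $r<r_0$. A line which meets $(1-r/r_0)G$ cuts from $G$ a chord longer than $r$. So $|G\triangle(G+ru)|$ is at least $2r(1-r/r_0)^{d-1}$ times the measure of the projection of $G$ onto $u^\perp$. Cauchy's formula gives $\delta_G(r)\le(d-1)\Per(G)r/r_0$. Hence $S_n$ has bias $O(n^{-1/d})$, and Corollary \ref{cor} holds for all convex bodies in dimensions $2$ and $3$.

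\section{Conclusions}\label{sec5}

The sewing estimator recovers the perimeter of every Borel set, with no tuning and no knowledge of the sampling density. On sets of finite perimeter, its fluctuations obey the same laws as on smooth bodies. To leading order, roughness affects only the bias, which is controlled by $\Delta_G$. We have not evaluated $V_d$, $W_d$ or, in general, $\alpha_d$. Our lower bound on the bias holds for each individual set only when $d=\theta=2$. In the other cases sharpness is shown by examples.

\section{Proofs and technical results}\label{sec6}

Positive constants $c,C$ may change from line to line. Unless stated otherwise, they may depend on $d,Q,\rho,G$ and $h$. A quantity depending on $t$ is \emph{negligible} if it is $O(t^{-p})$ for every $p$. We assume $\Per(G)<\infty$, except in the proof of Theorem \ref{strong}(ii).

Give $X_i$ the arrival time $\tau_i$, where $\tau_1<\tau_2<\cdots$ is an independent Poisson process of rate $1$. Then $\calP_t:=\{X_i:\tau_i\le t\}$ is a Poisson process of intensity $t\rho$. Put
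\[
J_t:=I(h,\calP_t),\qquad\bar J_t:=J_t-\EE[J_t].
\]
Note that $I_n(h)=J_{\tau_n}$.

Let $k\in\{d+1,d+2\}$ and $\bx=(x_1,\dots,x_k)$. Let $U(\bx)$ be the union of the open circumballs of $(x_1,\dots,x_d,x_i)$, $d<i\le k$, and let $R(\bx)$ be the largest of their radii. With $c_{d+1}:=1/d!$ and $c_{d+2}:=(\theta-2)/(2\,d!)$, define
\begin{align*}
b(\bx)&:=c_k\,\calH^{d-1}([x_1,\dots,x_d])\,\one\{x_i\notin U(\bx)\text{ for all }i\},\\
\Phi(u_1,\dots,u_k)&:=\prod_{i\le d}u_i\prod_{i>d}(1-u_i)+\prod_{i\le d}(1-u_i)\prod_{i>d}u_i,\\
\phi(\bx)&:=b(\bx)\,\Phi(\chi(x_1),\dots,\chi(x_k))\,\one\{U(\bx)\subset Q\}\,\frac1d\sum_{i\le d}h(x_i).
\end{align*}
Since $w=m+(\theta-2)\binom m2$, we have
\begin{equation}\label{rep}
I(h,\X)=\sum_{k=d+1}^{d+2}\ \sum_{\bx}\phi(\bx)\one\{\X\cap U(\bx)=\varnothing\},
\end{equation}
where $\bx$ runs over the $k$-tuples of distinct points of $\X$.

\subsection{Means and variances}

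If $B$ is open and convex with diameter $r$, then
\begin{equation}\label{poincare}
|B\cap G|\;|B\cap Q\setminus G|\le Cr^{d+1}\mu(B).
\end{equation}
Indeed, $B':=B\cap Q$ is convex, so $\int_{B'\cap(B'-z)}|\chi(x+z)-\chi(x)|\,dx\le|z|\mu(B')$ by smooth approximation. Now integrate over $|z|\le r$.

Our first lemma reduces multiple integrals to the case of a half-space. It is related to the formula of Kiderlen and Rataj \cite{KR} for dilations by finite sets, which is proved by other means.

\begin{lemma}\label{transfer}
Let $k\ge2$. Let $F_\eps$ be Borel functions on $(\R^d)^k$ which vanish unless all the $x_i$ lie in $Q$ and both labels occur among them. Suppose that
\begin{equation}\label{dom}
|F_\eps(\bx)|\le M\exp\bigl(-c(\diam\bx/\eps)^d\bigr).
\end{equation}
Then $\eps^{d-1-kd}\int|F_\eps|\le CM$. Suppose also that, for $\mu$-a.e.\ $y$, the functions $\bz\mapsto F_\eps(y+\eps z_1,\dots,y+\eps z_k)$ converge locally in measure to a function $F^y$ which is invariant under common translations of its arguments along $\nu(y)^\perp$. Then
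\[
\lim_{\eps\to0}\eps^{d-1-kd}\int F_\eps=\int\!\!\int_\R\int F^y(s\nu(y),z_2,\dots,z_k)\,dz_2\cdots dz_k\,ds\,\mu(dy).
\]
\end{lemma}

\begin{proof}
If $\mu=0$, then $F_\eps=0$ a.e., so assume $\mu\ne0$. Let $\varphi$ be the uniform density on $B_1(0)$, and put
\[
g_\eps(x):=\int\varphi(z_1)F_\eps(x+\eps\bz)\,d\bz,\qquad
q_\eps(x):=\eps^{1-d}\int e^{-|x-y|/\eps}\mu(dy)>0.
\]
When $|z_1|\le1$, \eqref{dom} gives
\[
|F_\eps(x+\eps\bz)|\le CM\int_0^\infty e^{-2r}\one\{\max_i|z_i|<r\}\,dr.
\]
By \eqref{poincare}, the set of $\bz\in B_r(0)^k$ with $F_\eps(x+\eps\bz)\ne0$ has measure at most $Cr^{d(k-1)+1}\eps^{1-d}\mu(B_{r\eps}(x))$. Hence
\[
|g_\eps(x)|\le CM\eps^{1-d}\int_0^\infty e^{-r}\mu(B_{r\eps}(x))\,dr=CMq_\eps(x).
\]
Writing $g_\eps=(g_\eps/q_\eps)q_\eps$ and using Fubini's theorem, we get
\begin{equation}\label{fub}
\eps^{d-1-kd}\int F_\eps=\frac1\eps\int g_\eps=\int\!\!\int e^{-|u|}\,\frac{g_\eps(y+\eps u)}{q_\eps(y+\eps u)}\,du\,\mu(dy).
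\end{equation}
Applied to $|F_\eps|$, this proves the first assertion.

Fix $y\in\partial^*G$ at which $F^y$ exists, and write $\nu=\nu(y)$. By \eqref{dom},
\[
g_\eps(y+\eps u)\to\int\varphi(z_1-u)F^y(\bz)\,d\bz=:g(u\cdot\nu).
\]
By \eqref{blow}, with the bound on $r^{1-d}\mu(B_r(y))$ controlling the tails,
\[
q_\eps(y+\eps u)\to\int_{\nu^\perp}e^{-|u-v|}\,dv=:q(u\cdot\nu).
\]
The integral of $e^{-|u|}$ over the hyperplane $\{u\cdot\nu=s\}$ is $q(s)$. So the inner integral in \eqref{fub} tends to $\int_\R g(s)\,ds$. Since $\int\varphi=1$, this is the asserted integrand. Bounded convergence in $y$ completes the proof.
\end{proof}

\begin{lemma}\label{moments}
For $t/2\le s\le t$ and $n\ge2d+6$,
\begin{equation}\label{incr}
|\EE[J_t-J_s]|\le C\frac{t-s}t,\qquad\Var[J_t-J_s]\le Ca_t\frac{t-s}t,\qquad|\EE[I_n(h)-J_n]|\le\frac Cn,
\end{equation}
where $C$ depends on $h$ only through $\|h\|_\infty$. If $h$ has both traces, then
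\[
\EE[J_t]\to\alpha_d\int(h^-+h^+)\,d\mu,\qquad\Var[J_t]/a_t\to\sigma^2,
\]
where $\sigma^2$ has the form given in Theorem \ref{lil} for some constants $V_d,W_d$.
\end{lemma}

\begin{proof}
Write $\rho$ also for the law of $X_1$, and put $\eps=t^{-1/d}$ and $s=ut$. By \eqref{rep} and the Mecke formula,
\begin{equation}\label{mean}
\EE[J_s]=\sum_ks^k\int\phi(\bx)e^{-s\rho(U(\bx))}\rho^{\otimes k}(d\bx).
\end{equation}
Where $\phi\ne0$, we have
\begin{equation}\label{basic}
|\phi|\le CR^{d-1},\qquad\diam\bx\le4R,\qquad c(R/\eps)^d\le t\rho(U)\le C(R/\eps)^d.
\end{equation}
So each term of \eqref{mean} has the form $\eps^{d-1-kd}\int F_\eps$, where both $F_\eps$ and $\partial_uF_\eps$ satisfy \eqref{dom} uniformly in $u\in[1/2,1]$. Lemma \ref{transfer} gives the first bound in \eqref{incr}. The third follows in the same way. With $v=n\rho(U)\in[0,n]$, the binomial mean has the factor $\frac{n!}{(n-k)!}(1-v/n)^{n-k}$ in place of $n^ke^{-v}$, and the two differ by at most $Cn^{k-1}e^{-v/4}$.

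Next expand $J_sJ_t$ as a sum over pairs of tuples $\bx,\bx'$, of lengths $k,k'$. Sort the pairs by which of their entries coincide. Write $U=U(\bx)$ and $U'=U(\bx')$. The Mecke formula for the process $(X_i,\tau_i)_i$ expresses each class as an integral over its distinct points, with respect to $\rho$, of
\begin{equation}\label{cov}
\phi(\bx)\phi(\bx')\one\{\bx\cap U'=\varnothing\}\,s^k\prod_{x\in\bx'\setminus\bx}\bigl(t-s\one_U(x)\bigr)\;e^{-s\rho(U\setminus U')-t\rho(U')}.
\end{equation}
To get $\Cov(J_s,J_t)$, subtract $\phi(\bx)\phi(\bx')s^kt^{k'}e^{-s\rho(U)-t\rho(U')}$ in the classes with no common entry. After this, every integrand vanishes unless the closures of $U$ and $U'$ meet. In that case $\diam(\bx\cup\bx')\le8\max(R(\bx),R(\bx'))$. By \eqref{basic}, $\Cov(J_s,J_t)/a_t$ is therefore a finite sum of terms $\eps^{d-1-ld}\int F_\eps$, where $l$ is the number of distinct points and $F_\eps,\partial_uF_\eps$ satisfy \eqref{dom}. The same is true of $\Var[J_s]/a_t$, on replacing $t$ by $s$ in the integrands. So $\Cov(J_s,J_t)$ and $\Var[J_s]$ both differ from $\Var[J_t]$ by at most $Ca_t(1-u)$. This gives the second bound in \eqref{incr}.

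Finally, take $u=1$ and apply the second part of Lemma \ref{transfer}. The limits $F^y$ arise by replacing $Q$ by $\R^d$, $\rho$ by the constant $\rho(y)$, $G$ by $H_{\nu(y)}$, and $h$ by the function equal to $h^-(y)$ on this half-space and $h^+(y)$ off it. The resulting integral is a linear form in $(h^-(y),h^+(y))$ for the mean, and a quadratic form for the variance. By rotation invariance, these forms do not depend on $\nu(y)$. They are symmetric, since $\Phi$ is unchanged when the labels are exchanged. The substitution $\bz\mapsto\rho(y)^{-1/d}\bz$ shows that the first does not depend on $\rho(y)$, and that the second is proportional to $\rho(y)^{-(d-1)/d}$. A face with vertex $x_1$ has $(d-1)!$ orderings starting at $x_1$. So the Mecke formula identifies the coefficient of $h^-(y)$ in the mean as $\int_0^\infty\EE[\xi(s)]\,ds$.
\end{proof}

We show nondegeneracy by the familiar method of local perturbations; compare \cite{AB,TY}.

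\begin{lemma}\label{positive}
$V_d>|W_d|$.
\end{lemma}

\begin{proof}
Let $Q$ be the unit cube centred at $0$, let $G$ be its lower half, and let $\rho\equiv1$ and $h=p\chi+q(1-\chi)$. By symmetry, it suffices to show that $\Var[J_t]\ge ca_t$ for large $t$ whenever $p\ne0$.

Choose small disjoint closed balls $D,D_0,\dots,D_d$ as follows. The balls $D,D_1,\dots,D_{d-1}$ lie in the open lower half-space, and $D_0,D_d$ lie in the open upper half-space. For all $x_i\in D_i$, the ball $D$ is interior to the simplex $[x_0,\dots,x_d]$. Consider a ball whose closure contains some $x\in D$ and whose interior contains no $x_i$. Its centre lies in the Voronoi cell of $x$ with respect to $\{x,x_0,\dots,x_d\}$, which is bounded uniformly in these points. Hence the closures of all such balls lie in a fixed open ball $B$ centred at $0$, which we take to contain the $D_i$.

Place at least $c/a_t$ disjoint translates $B^j$ of $t^{-1/d}B$ in $Q$, centred on the dividing hyperplane. Suppose that $\calP_t\cap B^j$ consists of exactly one point $x_i$ in the copy of each $D_i$, and insert a point $x$ in the copy of $D$. Every simplex destroyed or created has its closed circumball in $B^j$. So the only effect is to subdivide $[x_0,\dots,x_d]$ at $x$. The only new pure face is $[x,x_1,\dots,x_{d-1}]$, and its weight is $\theta$. The old simplex has a pure face only if $d=2$. That face is $[x_0,x_2]$, and its weight does not change. Thus $J_t$ changes by $\theta p\,\calH^{d-1}([x,x_1,\dots,x_{d-1}])$, whatever the points outside $B^j$. This is at least $ca_t$ in absolute value.

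The configuration just described has probability at least $c$, both with and without a point $x$. Conditioning on the points of $B^j$ outside the copy of $D$, we obtain $\Var[\EE[J_t\mid\calP_t\cap B^j]]\ge ca_t^2$. The sets $\calP_t\cap B^j$ are independent, so these variances sum to at most $\Var[J_t]$.
\end{proof}

\subsection{Almost sure behaviour}

The next lemma is a standard cluster expansion bound. We include its proof, which uses Dobrushin's induction \cite{Do}.

\begin{lemma}\label{cluster}
Let $Y_j$ be real random variables with $|Y_j|\le A$, indexed by the vertices of a finite graph with degrees less than $D$. Assume that subfamilies indexed by disjoint sets with no edge between them are independent. Put $Y:=\sum_jY_j$ and $N:=\sum_jP[Y_j\ne0]$. There are $c,C$, depending only on $D$, such that for real $z$ with $|z|\le c/A$,
\[
\bigl|\log\EE[e^{z(Y-\EE Y)}]-\tfrac12z^2\Var[Y]\bigr|\le CN(A|z|)^3.
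\]
\end{lemma}

\begin{proof}
Put $f_j:=e^{zY_j}-1$. Choose $c$ so that $|f_j|\le\eta:=(3\cdot2^DD^2)^{-1}$ for complex $|z|\le2c/A$. For a set $\mathsf A$ of vertices let $Z(\mathsf A):=\EE\prod_{i\in\mathsf A}(1+f_i)$. We show by induction on the size of $\mathsf A$ that $Z(\mathsf A)\ne0$ and
\[
|Z(\mathsf A)/Z(\mathsf A\setminus\{j\})-1|\le\tfrac12P[Y_j\ne0],\qquad j\in\mathsf A.
\]
Expand the product, and group the terms containing $f_j$ by the connected component $\mathsf B$ of $j$. This gives
\[
Z(\mathsf A)-Z(\mathsf A\setminus\{j\})=\sum_{\mathsf B}\EE\Bigl[\prod_{i\in\mathsf B}f_i\Bigr]Z(\mathsf A\setminus\mathsf B^+),
\]
where $\mathsf B^+$ consists of $\mathsf B$ and its neighbours. There are at most $D^{2m}$ sets $\mathsf B$ of size $m$. For each of them the expectation is at most $\eta^mP[Y_j\ne0]$ in modulus, and $|Z(\mathsf A\setminus\mathsf B^+)|\le2^{Dm}|Z(\mathsf A\setminus\{j\})|$ by induction. As $\sum_{m\ge1}3^{-m}=1/2$, the claim follows.

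Adding the vertices one at a time shows that $\log\EE[e^{zY}]$ is analytic and bounded by $N$ on $|z|<2c/A$. Cauchy's estimates now bound its Taylor remainder.
\end{proof}

\begin{lemma}\label{tails}
Let $h$ have both traces.
\begin{enumerate}
\item[\rm(a)] $\bar J_T/\sqrt{a_T}$ converges in distribution to $N(0,\sigma^2)$. For $u>0$,
\[
\lim_{T\to\infty}\frac{\log P[\bar J_T>u\ell_T]}{\log\log T}=-\frac{u^2}{\sigma^2}\in[-\infty,0).
\]
\item[\rm(b)] Up to a negligible term, uniformly in $1/T\le\eta\le1/2$ and $x\ge T^{-1/30}$,
\[
P\Bigl[\sup_{(1-\eta)T\le t\le T}|\bar J_t-\bar J_T|>x\sqrt{a_T}\Bigr]\le Ce^{-cx^2/\eta}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1: Truncation.} Put $L:=\log T$ and $r:=LT^{-1/d}$. Let $Q_j$ be the cubes of a grid of mesh $r$ which meet $Q$, and let $Q_j^+$ be the concentric open cubes of side $6r$. For $T/2\le t\le T$, let $Y_j(t)$ be the sum of those terms of \eqref{rep}, for $\X=\calP_t$, which have $x_1\in Q_j$ and $R(\bx)<r$. Reset $Y_j(t)$ to $0$ if $\calP_T$ has more than $L^{d+1}$ points in $Q_j^+$. Put $\tilde J_t:=\sum_jY_j(t)$.

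Outside an event of negligible probability, no $Y_j$ is reset and every ball of radius $r$ contained in $Q$ meets $\calP_{T/2}$. Then $\tilde J_t=J_t$ on $[T/2,T]$. Both processes are bounded by $C(\operatorname{card}\calP_T)^{d+2}$, so $\sup_t|\tilde J_t-J_t|$ also has negligible $L^2$ norm. It therefore suffices to work with
\[
Z_t:=(\tilde J_t-\EE[\tilde J_t])/\sqrt{a_T}.
\]

\emph{Step 2: Laplace transforms.} The process $Y_j(\cdot)$ depends only on the points in $Q_j^+$ and their arrival times. It is bounded by $A:=a_TL^C$. It vanishes unless $\calP_T\cap Q_j^+$ carries both labels. By \eqref{poincare}, the probabilities of these events sum to at most
\[
CT^2r^{d+1}\sum_j\mu(Q_j^+)\le CL^{d+1}/a_T.
\]
Apply Lemma \ref{cluster}, joining $i$ and $j$ when $Q_i^+$ meets $Q_j^+$. For $Z=Z_T$ or $Z=Z_t-Z_s$, the error term in $\log\EE[e^{zZ}]$ is at most $L^C\sqrt{a_T}\,|z|^3$. Since $a_T\le T^{-1/2}$,
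\begin{equation}\label{laplace}
\log\EE[e^{zZ}]=\tfrac12z^2\Var[Z]+o(1),\qquad\text{uniformly in }s,\ t\text{ and }|z|\le T^{1/15}.
\end{equation}
By Lemma \ref{moments}, $\Var[Z_T]\to\sigma^2$. Part (a) follows from convergence of Laplace transforms and from the G\"artner--Ellis theorem with speed $\log\log T$.

\emph{Step 3: Chaining.} If $t-s\ge1/2$, then $\Var[Z_t-Z_s]\le C(t-s)/T$ by \eqref{incr}. So \eqref{laplace} and Markov's inequality give
\[
P[|Z_t-Z_s|>x]\le C\exp\bigl(-c\min\{x^2T/(t-s),\,xT^{1/15}\}\bigr),\qquad x>0.
\]
Divide $[(1-\eta)T,T]$ into $2^m$ equal intervals for $m=0,\dots,m_0$. Here $m_0\le CL$ is the first level at which their length is at most $1$. The probability that, for some $m$, an increment of $Z$ at level $m$ exceeds $x/(4(m+1)^2)$ in modulus is at most
\[
C\sum_{m\le m_0}2^m\Bigl[\exp\Bigl(-\frac{cx^22^m}{\eta(m+1)^4}\Bigr)+\exp\Bigl(-\frac{cT^{1/30}}{L^2}\Bigr)\Bigr].
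\]
We may assume that $x^2/\eta$ is large, since otherwise (b) is trivial. The sum is then at most $Ce^{-cx^2/\eta}$ plus a negligible term. If there is no such increment, then $|Z_t-Z_T|\le x/2$ at all points of the finest grid.

One arrival changes $\tilde J$ by at most $CA$. Outside an event of negligible probability, no interval of the finest grid contains more than $L$ arrivals. Also, $\EE[\tilde J_t]$ varies by at most $CA$ on each such interval. The oscillation of $Z$ on each of them is then at most $CAL/\sqrt{a_T}=o(T^{-1/30})$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{lil}]
We first prove \eqref{eqlil} for $J$. Replacing $h$ by $-h$, we need only treat the plus sign. Note that $\ell_t$ is eventually decreasing.

\emph{Upper bound.} Fix $u>\sigma$ and $\zeta>0$, and put $t_k:=(1-\eta)^{-k}$, so that $\log\log t_k\sim\log k$. If $\eta$ is small enough in terms of $\zeta$, then Lemma \ref{tails} and the Borel--Cantelli lemma show that a.s., for all large $k$,
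\[
\bar J_{t_k}\le u\ell_{t_k},\qquad\sup_{t_{k-1}\le t\le t_k}|\bar J_t-\bar J_{t_k}|\le\zeta\ell_{t_k}.
\]
Hence $\limsup_{t\to\infty}\bar J_t/\ell_t\le\sigma$ a.s. Applied to $\pm h$, this settles the case $\sigma=0$.

\emph{Lower bound.} Let $0<u<\sigma$ and $\zeta>0$. For an integer $M\ge2$ put $t_k:=M^k$ and $s_k:=t_k-t_{k-1}$. The variables
\[
J_k':=I(h,\calP_{t_k}\setminus\calP_{t_{k-1}})-\EE[J_{s_k}]
\]
are independent, and $(J_k',\bar J_{t_k})$ has the law of $(\bar J_{s_k},\bar J_{t_k})$. By Lemma \ref{tails}(a) and the second Borel--Cantelli lemma, a.s.\ $J_k'>u\ell_{s_k}\ge u\ell_{t_k}$ infinitely often. If $M$ is large, Lemma \ref{tails}(b) with $\eta=1/M$ shows that a.s.\ $|J_k'-\bar J_{t_k}|\le\zeta\ell_{t_k}$ eventually. Thus $\limsup\bar J_n/\ell_n\ge\sigma$ a.s.\ along the integers.

\emph{Fixed sample size.} Outside an event of negligible probability, $|\tau_n-n|\le\sqrt n\log n$. Apply Lemma \ref{tails}(b) with $T=n+\sqrt n\log n$, $\eta T=2\sqrt n\log n$ and $x=T^{-1/30}$. Together with the first bound in \eqref{incr}, it gives
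\[
|I_n(h)-J_n|=|J_{\tau_n}-J_n|\le Cn^{-1/30}\sqrt{a_n}+Cn^{-1/2}\log n=o(\sqrt{a_n})
\]
outside an event of negligible probability. The fourth moments of $I_n(h)$ and $J_n$ grow at most polynomially. So $(I_n(h)-J_n)/\sqrt{a_n}\to0$ both a.s.\ and in $L^2$. All the assertions now follow from the corresponding ones for $J_n$ and from Lemma \ref{positive}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
Part (i) follows from Lemma \ref{moments} and Theorem \ref{lil}, applied to $h\chi$ or $h(1-\chi)$.

For (ii) it suffices to treat $I_n^-$, since we may replace $G$ by $Q\setminus G$. Consider a grid of mesh $\eps=n^{-1/d}$. Call a cube \emph{black} if $G$ fills at least half of it, and \emph{white} otherwise. Let $G_\eps$ be the union of the black cubes, and let $\chi_\eps$ be the function obtained by averaging $\chi$ over each cube. Then $|\one_{G_\eps}-\chi|\le2|\chi_\eps-\chi|$, which tends to $0$ in $L^1$.

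Fix $M>0$. Choose an open set $Q'$, with closure in $Q$, in which the perimeter of $G$ exceeds $M$. By lower semicontinuity, for all large $n$ there are at least $M/a_n$ pairs of adjacent cubes, one black and one white, whose common facet meets $Q'$.

For such a pair, choose $x_1,\dots,x_d$ uniformly in the black cube and $x_{d+1}$ uniformly in the white one, all independently. With probability at least $2^{-d-1}$, the first $d$ points are in $G$ and the last is not. Let $B$ be the ball of radius $K_0\eps$ concentric with the black cube. If $K_0=K_0(d)$ is large, then with probability at least $1-2^{-d-2}$ the closed circumball of the points lies in $B$ and $\calH^{d-1}([x_1,\dots,x_d])\ge a_n/K_0$. So all these properties hold together with probability at least $2^{-d-2}$. Also, $B\subset Q$ for large $n$.

Consequently, with probability at least $p=p(d,\rho)>0$, the set $\calP_n\cap B$ consists of exactly $d+1$ points having these properties. In that case $B$ contains a face which contributes at least $a_n/K_0$ to $I(\chi,\calP_n)$. We can select $cM/a_n$ disjoint balls $B$, and the corresponding events are independent. All faces contribute nonnegative amounts, so a binomial tail bound gives
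\[
P[I(\chi,\calP_n)<cM]\le e^{-cM/a_n},
\]
where $c$ does not depend on $M$. Conditioning on $\operatorname{card}\calP_n=n$, we get $P[I_n^-(1)<cM]\le C\sqrt n\,e^{-cM/a_n}$, which is summable. Hence $\liminf I_n^-(1)\ge cM$ a.s., and $M$ is arbitrary.
\end{proof}

\subsection{The bias}\label{secbias}

From now on $|Q|=1$, $\rho\equiv1$ and $\overline G\subset Q$, and $\chi$ is extended by $0$ to $\R^d$. The following identity writes a multiple integral exactly as an integral over $\partial^*G$.

\begin{lemma}\label{exact}
Let $k\ge2$, and let $E$ be a linear subspace of $(\R^d)^k$ complementary to the diagonal. Thus, for each $i$, the vectors $z_j:=v_j-v_i$, $j\ne i$, are linear coordinates for $v\in E$. Let $K$ be a Borel function on $E$ with $|v||K(v)|\le C\prod_{j\ne i}e^{-2|z_j|}$ for each $i$. Let $\Phi$ be a polynomial of degree at most $1$ in each of its $k$ variables, vanishing at $(0,\dots,0)$ and $(1,\dots,1)$. Let $h$ be bounded and continuous on $\R^d$, and put
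\[
\calA(s):=\int_EK(v)\int h(x)\,\Phi\bigl(\chi(x+sv_1),\dots,\chi(x+sv_k)\bigr)\,dx\,dv.
\]
Then $\calA(\eps)=\int_0^\eps\int\Lambda(y,s)\,\mu(dy)\,ds$, where
\begin{equation}\label{Lambda}
\Lambda(y,s):=-\sum_i\int_EK(v)\,h(y-sv_i)\,(v_i\cdot\nu(y))\,\partial_i\Phi\bigl((\chi(y+sz_j))_{j\ne i}\bigr)\,dv.
\end{equation}
\end{lemma}

\begin{proof}
Define $\calA_\eta$ with a mollification $\chi_\eta$ in place of $\chi$. Since $K$ is integrable, $\calA_\eta(s)\to\calA(s)$ as $\eta\to0$. Also $\calA(0)=0$. Differentiate, and substitute $y=x+sv_i$ in the $i$th term. This gives $\calA_\eta'(s)=\int\Xi_\eta(y,s)\cdot\nabla\chi_\eta(y)\,dy$, where
\[
\Xi_\eta(y,s):=\sum_i\int_EK(v)\,h(y-sv_i)\,v_i\,\partial_i\Phi\bigl((\chi_\eta(y+sz_j))_{j\ne i}\bigr)\,dv.
\]
These vector fields are uniformly bounded and continuous in $y$. For fixed $s>0$ they converge uniformly in $y$, since replacing $\chi_\eta$ by $\chi$ changes them by at most $Cs^{-d}\|\chi_\eta-\chi\|_1$. The measures $\nabla\chi_\eta\,dy$ have total variation at most $\Per(G)$, are supported in a fixed compact set, and converge weakly to $-\nu\mu$. So $\calA_\eta'(s)\to\int\Lambda(y,s)\,\mu(dy)$ boundedly. Integrating over $s\in(0,\eps)$ proves the lemma.
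\end{proof}

For $y\in\partial^*G$ and $s>0$, write $\nu=\nu(y)$ and $\hat z=z/|z|$, and put
\[
g(z):=\chi(y+sz)-\one_{H_\nu}(z),\qquad
\beta(y,s):=\int|g(z)|e^{-2|z|}dz,\qquad
\omega(y,s):=\int|\hat z\cdot\nu|\,|g(z)|e^{-2|z|}dz.
\]
Splitting the integral according to whether $|\hat z\cdot\nu|\le\eta$ gives $\beta\le C\eta+\omega/\eta$ for all $\eta>0$. Therefore
\begin{equation}\label{beta}
\beta^2\le C\omega.
\end{equation}

\begin{lemma}\label{deficit}
$\eps^{-1}\int_0^\eps\int\omega(y,s)\,\mu(dy)\,ds=\kappa_{d-1}\Delta_G(\eps)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{exact} with $E=\{(0,z):z\in\R^d\}$, $K=e^{-2|z|}/|z|$, $\Phi=u_1(1-u_2)$ and $h=1$. Since $(\hat z\cdot\nu)g(z)=|\hat z\cdot\nu||g(z)|$,
\[
\Lambda(y,s)=-\int e^{-2|z|}(\hat z\cdot\nu)\chi(y+sz)\,dz=\kappa_{d-1}\int_0^\infty r^{d-1}e^{-2r}dr-\omega(y,s).
\]
On the other hand, $|G\setminus(G-z)|=\frac12|G\triangle(G+z)|$, so polar coordinates give
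\[
\calA(\eps)/\eps=\kappa_{d-1}\int_0^\infty\bigl(\Per(G)-\delta_G(\eps r)\bigr)r^{d-1}e^{-2r}dr.
\]
Comparing the two expressions proves the lemma.
\end{proof}

If there are inner and outer tangent balls of radius $r$ at $y$, then $g(z)\ne0$ forces $|\hat z\cdot\nu|\le s|z|/(2r)$. Hence $\omega(y,s)\le C\min\{1,s^2/r^2\}$, and \eqref{roll} follows from Lemma \ref{deficit}.

\begin{proof}[Proof of Theorem \ref{bias}]
We begin with (i). We may assume that $h$ has compact support. By \eqref{incr}, it suffices to study $\EE[J_n]$. Put $\eps=n^{-1/d}$.

\emph{Step 1: Reduction to a boundary integral.} A tuple with a point in $G$ and with $U\not\subset Q$ has $R\ge r_0$. So we may drop the condition $U\subset Q$ in \eqref{mean}, and integrate over $(\R^d)^k$, at a cost of $O(e^{-cn})$. Write $x_i=x+\eps v_i$, where $x$ is the centroid of $x_1,\dots,x_d$. Then $v$ ranges over $E:=\{v:v_1+\dots+v_d=0\}$. Put $K(v):=b(v)e^{-|U(v)|}$. This function is invariant under orthogonal maps of $\R^d$, and $|K(v)|\le Ce^{-c|v|^d}$. With $dv$ suitably normalized,
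\begin{equation}\label{centroid}
\EE[J_n]=\sum_k\frac1\eps\int_EK(v)\int\frac1d\sum_{i\le d}h(x+\eps v_i)\,\Phi\bigl((\chi(x+\eps v_j))_j\bigr)\,dx\,dv+O(e^{-cn}).
\end{equation}
Because $v\in E$, the average of $h$ here is $h(x)+O(\eps^2|v|^2)$. Also, $\int\Phi\,dx\le C\eps|v|\Per(G)$. So the $k$th term of \eqref{centroid} is $\calA(\eps)/\eps+O(\eps^2)$, in the notation of Lemma \ref{exact}. We shall prove that
\begin{equation}\label{claim}
|\Lambda(y,s)-\lambda_kh(y)|\le C\bigl(s^2+\omega(y,s)\bigr),
\end{equation}
where $\lambda_k$ depends only on $k,d,\theta$. Lemmas \ref{exact} and \ref{deficit} then give
\[
\EE[J_n]=\sum_k\lambda_k\int h\,d\mu+O\bigl(\eps^2+\Delta_G(\eps)\bigr).
\]
By Lemma \ref{moments}, $\sum_k\lambda_k=2\alpha_d$, so (i) follows.

To prove \eqref{claim}, insert $h(y-sv_i)=h(y)-s\,v_i\cdot\nabla h(y)+O(s^2|v|^2)$ into \eqref{Lambda}. The remainder contributes $O(s^2)$. We treat the other two terms in turn. The symmetry $\Phi(1-u)=\Phi(u)$ shows that exchanging the labels changes the sign of $\partial_i\Phi$ and preserves $\partial_i\partial_j\Phi$.

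\emph{Step 2: The gradient term.} In this term, replacing $\chi(y+s\,\cdot)$ by $\one_{H_\nu}$ costs $O(s\beta)$, which is $O(s^2+\omega)$ by \eqref{beta}. After the replacement the term vanishes. Indeed, the map $v\mapsto-v$ preserves $K(v)(v_i\cdot\nabla h(y))(v_i\cdot\nu)$ and exchanges the labels, so it changes the sign of the integrand.

\emph{Step 3: The main term.} It remains to study the coefficient of $h(y)$. Expand
\[
\partial_i\Phi(\one_{H_\nu}+g)=\partial_i\Phi(\one_{H_\nu})+\sum_{j\ne i}g(z_j)\,\partial_i\partial_j\Phi(\one_{H_\nu})+O\Bigl(\sum_{j<l;\ j,l\ne i}|g(z_j)g(z_l)|\Bigr).
\]
The first term contributes a constant $\lambda_k$, which does not depend on $\nu$ by rotation invariance. The last contributes $O(\beta^2)=O(\omega)$. Each middle term contributes a constant multiple of $\int g(z)\psi_{ij}(z,\nu)\,dz$, where
\[
\psi_{ij}(z,\nu):=\int K(v)\,(v_i\cdot\nu)\,\partial_i\partial_j\Phi\bigl((\one_{H_\nu}(z_l))_{l\ne i,j}\bigr)\prod_{l\ne i,j}dz_l,\qquad z_j=z.
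\]
We use two properties of $\psi_{ij}$.

First, $\psi_{ij}(z,\nu)=0$ if $\nu\perp z$. Reflection in $\nu^\perp$ then fixes $z$, preserves $K$, exchanges the labels and reverses $v_i\cdot\nu$. So it changes the sign of the integrand.

Second, $|\psi_{ij}(z,\nu)-\psi_{ij}(z,\nu')|\le Ce^{-2|z|}|\nu-\nu'|$ for all unit vectors $\nu,\nu'$. This follows from the decay of $K$ and from $\int_{H_\nu\triangle H_{\nu'}}e^{-2|x|}dx\le C|\nu-\nu'|$.

Choose a unit vector $\nu'\perp z$ with $|\nu-\nu'|\le2|\hat z\cdot\nu|$. The two properties give $|\psi_{ij}(z,\nu)|\le C|\hat z\cdot\nu|e^{-2|z|}$. So the middle terms also contribute $O(\omega)$. This proves \eqref{claim}.

For (ii), repeat Step 1 with $\Phi$ replaced by one of its two summands. Replacing the average of $h$ by $h(x)$ now costs $O(\eps)$. Directly from \eqref{Lambda}, $|\Lambda(y,s)-\lambda_k'h(y)|\le C(s+\beta(y,s))$ for constants $\lambda_k'$, whose sum is $\alpha_d$ by Lemma \ref{moments}. The result follows from \eqref{beta}, the Cauchy--Schwarz inequality and Lemma \ref{deficit}.
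\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
(i) Write $e_n(G)$ for $\EE[J_n]/2$ when $h=1$. By \eqref{mean} and \eqref{basic},
\begin{equation}\label{lip}
|e_n(G)-e_n(G')|\le C_dn^{1/d}|G\triangle G'|,
\end{equation}
with $C_d$ depending only on $d$. Fix disjoint closed cubes $Q_j\subset Q$ converging to a point of $Q$. Let $G_j$ be a union of $\lceil r_j^{\gamma-d+1}\rceil$ closed balls of radius $r_j$, whose concentric balls of radius $3r_j$ are disjoint and lie in $Q_j$. This is possible if $r_j$ is small. Then $p_j:=\Per(G_j)$ is of order $r_j^\gamma$, and $|G_j|=r_jp_j/d$.

Take $r_j=n_j^{-1/d}/M$, where $M$ is a large constant depending on $d,\theta,\gamma$. Choose the integers $n_j$ successively, so large that $r_j\le r_{j-1}/2$ and that $G':=G_1\cup\dots\cup G_{j-1}$ satisfies
\[
e_{n_j}(G')\le\alpha_d\Per(G')+\alpha_dp_j/4.
\]
This can be done because $\gamma<2$, while $G'$ has bias $O(n^{-2/d})$ by Theorem \ref{bias} and \eqref{roll}. Let $G$ be the closure of $\bigcup_jG_j$. By \eqref{roll},
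\[
\Delta_G(\eps)\le C\sum_jr_j^\gamma\min\{1,\eps^2/r_j^2\}\le C\eps^\gamma.
\]
By \eqref{lip}, $e_{n_j}(G)\le e_{n_j}(G')+C'p_j/M$, with $C'$ depending only on $d,\gamma$. For large $M$ this gives $e_{n_j}(G)\le\alpha_d\Per(G)-\alpha_dp_j/2$. Finally, $\EE[S_n(1)]=e_n(G)+O(1/n)$ and $\gamma<d$.

(ii) Let $G=B_r(x_0)$ and $h(x)=(|x-x_0|^2-r^2)^2$, so that $\int h\,d\mu=0$. With $\eps=n^{-1/d}$, we have $h\ge r^2\eps^2h_\eps$, where $h_\eps:=\min\{1,\operatorname{dist}(\cdot,\partial G)^2/\eps^2\}$. For $y\in\partial G$, $h_\eps(y+\eps z)\to\min\{1,(z\cdot\nu(y))^2\}$. Applying Lemma \ref{transfer} as in the proof of Lemma \ref{moments}, we get
\[
\EE[S_n(h_\eps)]\to\Per(G)\int_0^\infty\min\{1,t^2\}\,\EE[\xi(t)]\,dt>0.
\]
Since $S_n$ is linear and monotone in $h$, the assertion follows.

(iii) Consider a retained triangle whose vertices have labels $u_1,u_2,u_3$ and opposite sides of lengths $l_1,l_2,l_3$. When $\theta=2$, its contribution to $I(1,\X)$ is
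\[
\tfrac12\bigl[(l_2+l_3-l_1)|u_2-u_3|+(l_1+l_3-l_2)|u_1-u_3|+(l_1+l_2-l_3)|u_1-u_2|\bigr].
\]
Indeed, this is $0$ if the labels agree, and $l_i$ if $u_i$ differs from the other two. The coefficients are positive by the triangle inequality. Apply the Mecke formula and drop the condition $U\subset Q$, as in \eqref{centroid}. In each term, integrate out the vertex whose label does not appear. Polar coordinates then give
\[
e_n(G)=\int_0^\infty\bigl(\Per(G)-\delta_G(\eps r)\bigr)\psi(r)\,dr+O(e^{-cn}),\qquad\eps=n^{-1/2},
\]
where $\psi$ is a strictly positive integrable function which does not depend on $G$. Letting $n\to\infty$ shows that $\int\psi=\alpha_2$. The function $r\delta_G(r)$ is nondecreasing, because
\[
|G\triangle(G+(r+s)u)|\le|G\triangle(G+ru)|+s\int|u\cdot\nu|\,d\mu.
\]
So $\delta_G(\eps r)\ge\delta_G(\eps)/2$ for $1\le r\le2$. Together with \eqref{incr}, this proves (iii) with $c=\frac12\int_1^2\psi$.
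\end{proof}

\end{document}
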